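# Commuting writes: a short proof of the composition bound for block neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrighi and Nesme bounded the block neighborhood of a composition of reversible cellular automata. We give a short proof starting from the definitions. An input cell lies outside the block neighborhood exactly when overwriting it commutes with overwriting output cell 0. The bound then follows from one chain of equalities. The same argument applies to arbitrary bijections between product sets.

## 1. The theorem

Let $\Sigma$ be a finite alphabet with at least two letters. A *reversible cellular automaton* (RCA) is a shift-commuting homeomorphism $f$ of $\Sigma^{\mathbb Z}$. Its *neighborhood* $\mathcal N(f)$ is the least set of input cells that determines output cell $0$. Its *dual neighborhood* is $\widetilde{\mathcal N}(f)=-\mathcal N(f^{-1})$. Sums of sets are Minkowski sums, and a bar denotes complement. By shift invariance, for every $S\subseteq\mathbb Z$:

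- the input on $S+\mathcal N(f)$ determines the output on $S$;
- changing the output only inside $S$ changes the input only inside $S+\widetilde{\mathcal N}(f)$.

Let $X,Y\subseteq\mathbb Z$, and view $f$ as a map $\Sigma^X\times\Sigma^{\bar X}\to\Sigma^Y\times\Sigma^{\bar Y}$. We say that $f$ *splits at $(X,Y)$* if there are a set $E$ and bijections
$$g:\Sigma^Y\times E\to\Sigma^X,\qquad h:E\times\Sigma^{\bar X}\to\Sigma^{\bar Y}$$
such that
$$f\big(g(q,e),\,p\big)=\big(q,\,h(e,p)\big)\qquad\text{for all }q,e,p. \tag{1}$$
In words, the gate $g^{-1}$ turns the input on $X$ into the output on $Y$ and a remainder $e$. The gate $h$ turns the remainder and the other inputs into the other outputs. In particular, the input on $X$ determines the output on $Y$.

This is *semilocalizability* as defined in [1, Definition 1.4], where it is adapted from the quantum notion of [5]. The *block neighborhood* $\mathcal{BN}(f)$ is the least $X$ such that $f$ splits at $(X,\{0\})$. Lemma 2 below shows that it exists.

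**Theorem** (Arrighi–Nesme [1, Proposition 2.3]). *For all RCAs $f_1,\dots,f_n$,*
$$\mathcal{BN}(f_n\cdots f_1)\subseteq\bigcup_{k=1}^n\Big(\widetilde{\mathcal N}(f_n\cdots f_{k+1})+\mathcal{BN}(f_k)+\mathcal N(f_{k-1}\cdots f_1)\Big). \tag{2}$$
*Empty compositions are the identity.*

### Previous work

The only earlier proof I know is the original one in [1]. It has three stages.

1. Splitting is characterized by three combinatorial conditions. This requires constructing two quotient sets and a bijection between them.
2. Monotonicity, intersection, union and additivity properties are derived, using a duality.
3. An induction with a two-part hypothesis follows four trajectories, cutting and comparing their configurations at each step.

Arrighi, Nesme and Werner [3] proved that $\mathcal{BN}(f)$ is the neighborhood of the quantization of $f$. They rely on [1] for the composition bound. Arrighi and Nesme [2] described $\mathcal{BN}(f)$ through the support of a conjugated swap with an auxiliary cell. Perinotti [7] studied causal influence through conjugated local operations in general probabilistic theories.

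### What is new

The contribution is the proof. One commutation identity replaces the three conditions, and the set $E$ is simply an intersection of two sets (Lemma 1). The identity can be tested cell by cell, which replaces the second stage (Lemma 2). The induction is replaced by a list of maps in which consecutive terms commute (Section 3). No result from the cited papers is used.

Some ingredients have precedents. The idea of transporting a local operation through $f$ appears in [2, 7, 8]. Commutation of updates is the standard notion of independence for *lenses* in program semantics [6]. The construction in Lemma 1 is a form of the constant-complement idea from database theory [4]. The sets $X_k,Y_k$ in Section 3 are those used in [1].

## 2. Writes

Given bijections $f_1,\dots,f_n$, a *history* is a sequence of configurations $\omega=(\omega_0,\dots,\omega_n)$ with $\omega_k=f_k(\omega_{k-1})$. Any configuration, placed at any time $k$, extends to exactly one history.

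A *write at time $k$* is specified by a set of cells and a fixed letter for each of them. It acts on a history by putting those letters into those cells of $\omega_k$, and then recomputing the past and the future. A write is *inside* or *outside* $S$ if all its cells are. Two writes at the same time on disjoint sets of cells commute.

For a single bijection $f$, we call writes at times $0$ and $1$ *input writes* and *output writes*.

**Lemma 1.** *A bijection $f$ splits at $(X,Y)$ if and only if every input write outside $X$ commutes with every output write inside $Y$.*

*Proof.* If $f$ splits, then (1) parametrizes the histories by the triples $(q,e,p)$. An input write outside $X$ acts on $p$ alone, and an output write inside $Y$ acts on $q$ alone. So they commute.

Conversely, let $\alpha_p$ write $p\in\Sigma^{\bar X}$ on the input, and let $\beta_q$ write $q\in\Sigma^Y$ on the output. A history has input $p$ on $\bar X$ exactly when $\alpha_p$ fixes it. Commuting maps preserve each other's fixed-point sets, so $\beta_q$ never changes the input on $\bar X$. Likewise, $\alpha_p$ never changes the output on $Y$.

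Fix any $p_0$ and $q_0$. Let $A$ be the set of histories with input $p_0$ on $\bar X$, and let $B$ be the set of histories with output $q_0$ on $Y$. The rest of the input identifies $A$ with $\Sigma^X$, and the rest of the output identifies $B$ with $\Sigma^{\bar Y}$. Put
$$E=A\cap B,\qquad g(q,e)=\beta_q e\in A,\qquad h(e,p)=\alpha_p e\in B.$$
The map $g$ is a bijection: its inverse records the output on $Y$ and then overwrites it with $q_0$. Symmetrically, $h$ is a bijection. Finally, the history
$$\alpha_p\beta_q e=\beta_q\alpha_p e$$
has input $(g(q,e),p)$ by the left side and output $(q,h(e,p))$ by the right side. This is (1). ∎

**Lemma 2.** *For an RCA $f$, let $M$ be the set of cells $i$ such that some write on input cell $i$ fails to commute with some write on output cell $0$. Then $f$ splits at $(X,Y)$ if and only if $X\supseteq Y+M$. In particular, $\mathcal{BN}(f)$ exists and equals $M$.*

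*Proof.* Writes are continuous in the product topology, because $f$ and $f^{-1}$ are. Each write is a pointwise limit of finite products of its one-cell parts. Commutation with a fixed continuous map passes to products and to pointwise limits. Applying this to the input write and then to the output write shows that Lemma 1 need only be tested on one-cell writes. By shift invariance, that test says that $i-j\notin M$ for all $i\notin X$ and $j\in Y$. Equivalently, $X\supseteq Y+M$. ∎

## 3. Proof of the theorem

We work with histories of $f_1,\dots,f_n$. Since any one time determines a history, Lemma 1 applies to $f_k$ at times $k-1$ and $k$, and to $f_n\cdots f_1$ at times $0$ and $n$.

Let $X$ be the right side of (2), and let $Y=\{0\}$. Take a write $u$ at time $0$ outside $X$, a write $v$ at time $n$ inside $Y$, and a history $\omega$. By Lemma 1, it suffices to show that $uv\omega=vu\omega$.

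For $1\le k\le n$, put $Y_k=\widetilde{\mathcal N}(f_n\cdots f_{k+1})$ and $X_k=Y_k+\mathcal{BN}(f_k)$. Then $X_1\subseteq X$ and $Y\subseteq Y_n$, and:

- **(a)** $u\omega$ and $\omega$ agree on $X_k$ at time $k-1$, because $X_k+\mathcal N(f_{k-1}\cdots f_1)\subseteq X$.
- **(b)** $v\omega$ and $\omega$ agree outside $Y_k$ at time $k$, by the definition of $\widetilde{\mathcal N}$.
- **(c)** $f_k$ splits at $(X_k,Y_k)$, by Lemma 2.

For $0<k<n$, let $u_k$ be the write at time $k$ that turns $\omega$ into $u\omega$, using only the cells where they differ at that time. Define $v_k$ from $v\omega$ in the same way. Set $u_0=u$ and $v_n=v$. Consecutive terms of the list
$$u_0,\ v_1,\ u_1,\ v_2,\ \dots,\ u_{n-1},\ v_n$$
commute, for the following reasons.

- By (a) and (b), $u_{k-1}$ is outside $X_k$ and $v_k$ is inside $Y_k$. They commute by (c) and Lemma 1.
- By (a) and (c), $u\omega$ and $\omega$ agree on $Y_k$ at time $k$. So $u_k$ and $v_k$ write on disjoint cells at the same time, and they commute.

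Every consecutive pair $u_j,v_k$ therefore satisfies
$$u_j(v\omega)=u_jv_k\omega=v_ku_j\omega=v_k(u\omega).$$
Reading along the list gives
$$uv\omega=u_0(v\omega)=v_1(u\omega)=u_1(v\omega)=\dots=v_n(u\omega)=vu\omega.\qquad\blacksquare$$

## 4. Two complements

The proof of the theorem is complete. The method also gives the abstract version of (2) and the one-step bounds stated in [1].

### Arbitrary products

Let $f_1,\dots,f_n$ be composable bijections between products of nonempty sets. The index sets and alphabets may be infinite and may vary with time, and the alphabets may vary from cell to cell. Define splitting by (1), using the corresponding subproducts.

**Proposition 3.** *Let $X_k$ and $Y_k$ be sets of input and output cells of $f_k$. Let $X\supseteq X_1$ be a set of cells at time $0$, and let $Y\subseteq Y_n$. Suppose that for every $k$:*

1. *the state on $X$ at time $0$ determines the state on $X_k$ at time $k-1$;*
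2. *the state outside $Y$ at time $n$ determines the state outside $Y_k$ at time $k$;*
3. *$f_k$ splits at $(X_k,Y_k)$.*

*Then $f_n\cdots f_1$ splits at $(X,Y)$.*

*Proof.* Lemma 1 uses no finiteness, continuity or shift invariance. The three hypotheses give (a), (b) and (c), and the rest of Section 3 applies word for word. ∎

This contains the generalization of (2) in [1, Section 3.2], where neighborhoods are maps on sets of cells and sums become compositions. Take $Y_k$ to be the set of cells at time $k$ that can be altered by a change inside $Y$ at time $n$. Then take $X_k=\mathcal{BN}(f_k)(Y_k)$ and $X=\bigcup_k\mathcal N(f_{k-1}\cdots f_1)(X_k)$. Proposition 3 itself does not require least neighborhoods to exist.

### The one-step bounds

The first of the two bounds below is due to Schumacher and Werner [8, Lemma 4]. Their intersection is [1, Corollary 2.2]. Writes give both at once.

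**Proposition 4.** *For an RCA $f$ with $\mathcal N=\mathcal N(f)$ and $\widetilde{\mathcal N}=\widetilde{\mathcal N}(f)$,*
$$\mathcal{BN}(f)\subseteq(\mathcal N-\mathcal N+\widetilde{\mathcal N})\cap(\widetilde{\mathcal N}-\widetilde{\mathcal N}+\mathcal N).$$

*Proof.* Let $i\in\mathcal{BN}(f)$. By Lemma 2, there are a write $u$ on input cell $i$, a write $v$ on output cell $0$, and a history $\omega$ with $uv\omega\ne vu\omega$.

The write $v$ changes inputs only inside $\widetilde{\mathcal N}$. So outside $\widetilde{\mathcal N}$, both $uv\omega$ and $vu\omega$ have the same input as $u\omega$. Similarly, $u$ changes outputs only inside $i-\mathcal N$. So outside $i-\mathcal N$, both have the same output as $v\omega$.

The two histories are distinct, so their outputs differ at some cell, and that cell lies in $(i-\mathcal N)\cap(\widetilde{\mathcal N}-\mathcal N)$. Their inputs also differ at some cell, and that cell lies in $\widetilde{\mathcal N}\cap(i-\mathcal N+\widetilde{\mathcal N})$. Solving for $i$ in each case gives the two bounds. ∎

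For example, suppose all $\mathcal N(f_k)$ and $\widetilde{\mathcal N}(f_k)$ lie in $[-r,r]$. Then each term of (2) has radius at most $(n-k)r+3r+(k-1)r$. This recovers the estimate
$$\mathcal{BN}(f_n\cdots f_1)\subseteq[-(n+2)r,\ (n+2)r].$$
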